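\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\P{\mathbb P}
\newcommand\E{\mathbb E}
\newcommand\cA{\mathcal A}
\newcommand\cE{\mathcal E}
\newcommand\eps{\varepsilon}
\newcommand\hgt{\operatorname{ht}}
\renewcommand\theenumi{\roman{enumi}}
\renewcommand\labelenumi{\textup{(\theenumi)}}

\begin{document}
\title[Condensation for arbitrary superexponential weights]
{Condensation in random trees with arbitrary superexponential branching weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C80, 05C05, 60C05, 60J80}
\keywords{Simply generated trees, condensation, largest degree, divergent series.}

\begin{abstract}
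A simply generated tree with superexponential branching weights is known to
converge locally to an infinite star. We ask when the whole tree is close to a
star, with no regularity assumption on the weights. There are always arbitrarily
large sizes $N$ at which one vertex is adjacent to all but $O(N/\theta_N)$ of the
others on average, where $\theta_N\to\infty$ is the largest exponential growth
rate among the first $N$ weights. Condensation persists on an interval of length
proportional to $N$ above each such size. The leading constants in both
statements are optimal. We also give a necessary and sufficient condition for
condensation along all sizes, and show that no such condition can depend only on
the tail of the weight sequence.
\end{abstract}

\maketitle

\section{Introduction}

Give each vertex of a planar tree a weight depending on its degree, and choose a
tree of size $N$ with probability proportional to the product of these weights.
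Such \emph{simply generated trees} go back to Meir and Moon \cite{MM}. If the
weights grow at most exponentially, they are conditioned Galton--Watson trees.
If the weights grow faster, large degrees are rewarded so strongly that one
expects a single vertex to collect almost all the edges.

Janson, Jonsson and Stef\'ansson \cite{JJS} proved a local form of this
expectation. When the ratio of consecutive weights tends to infinity, the tree
seen from its root converges to an infinite star. Janson \cite{Janson} obtained
the same limit for all superexponential weights. This limit does not say how
fast the central degree grows, and Janson asked whether the ratio condition
forces the largest degree to be $N-o(N)$ \cite[Problem 19.43]{Janson}. This
global property is called \emph{complete condensation}.

Complete condensation holds for powers of factorials \cite{JMP,JJS}, but not in
general. Kim \cite{Kim} pointed out that an example of Jeon \cite{Jeon} answers
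Janson's question in the negative, gave further counterexamples, and found a
necessary and sufficient condition for log-convex weights. In these examples
condensation is shown to fail along a subsequence. This leaves open how much of
it must survive, and what replaces Kim's condition when the weights are
irregular.

We treat both questions for arbitrary weights. Our main result says that the
local star is a global one for infinitely many sizes, with a sharp error bound,
and approximately so on long intervals above these sizes. An example shows that
longer intervals cannot be guaranteed, even under the ratio condition. We then
characterize condensation along all sizes and show that it can be switched on
and off by changing one weight.

Section \ref{Sres} contains the precise statements and compares them with
earlier work. The proofs are in Section \ref{Spf}.

\section{Definitions and summary of results}\label{Sres}

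We use the conventions of \cite{JJS}. Let $\Gamma_N$ be the set of planar trees
with $N$ edges and a root $r$ of degree one. The neighbour of $r$ is called $s$,
and $\sigma(v)$ is the degree of $v$. The branching weights $w_n\ge0$ satisfy
$w_1>0$ and $w_n>0$ for some $n\ge3$. The random tree $T_N$ is defined by
\begin{equation}
 \P(T_N=\tau)=Z_N^{-1}\prod_{v\ne r}w_{\sigma(v)},\qquad \tau\in\Gamma_N,
\end{equation}
where $Z_N$ normalizes the distribution. Only \emph{admissible} sizes, those
with $Z_N>0$, are considered. For some $d\ge1$ they are, with finitely many
exceptions, the integers $N\equiv1\pmod d$. Densities of sets of sizes are taken
relative to the admissible ones. Put
\begin{equation}
 a_k=\frac{w_{k+1}}{w_1},\qquad \Phi(z)=\sum_{k\ge0}a_kz^k,\qquad
 \theta_N=\max_{1\le k<N}a_k^{1/k},
\end{equation}
and let $\rho$ be the radius of convergence of $\Phi$. The weights are
\emph{superexponential} if $\rho=0$, or equivalently $\theta_N\to\infty$.

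Let $\Delta_N$ be the largest degree in $T_N$, let $\hgt(T_N)$ be the largest
distance from $s$ to a vertex other than $r$, and let
\begin{equation}
 M_N=N-\sigma(s).
\end{equation}
Thus $M_N$ counts the vertices at distance at least two from $s$. By Lemma
\ref{Ldeg} below,
\begin{equation}\label{compare}
 \E(N-\Delta_N)\le \E M_N\le 2\,\E(N-\Delta_N).
\end{equation}
Complete condensation means that $\E M_N/N\to0$ along all admissible sizes.

The main theorem of \cite{JJS}, Theorem 2.3 there, assumes that
\begin{equation}\label{ratio}
 w_{n+1}/w_n\to\infty .
\end{equation}
It states that $\sigma(s)\to\infty$ in probability and that, for each fixed $R$,
the first $R$ children of $s$ are leaves with probability tending to one. By
\cite[Theorem 7.1]{Janson} this holds whenever $\rho=0$, while for $\rho>0$ some
probability $\P(\sigma(s)=k)$ has a positive limit. In particular, the
hypothesis of the next theorem is necessary for $\liminf\E M_N/N=0$.

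\begin{theorem}\label{Tmain}
Suppose that $\rho=0$. There are admissible sizes $N_1<N_2<\cdots$ with the
following properties.
\begin{enumerate}
\item Along $N=N_j$ we have $\sigma(s)/N\to1$ in probability, and more precisely
\begin{equation}\label{rate}
 \E M_N\le \frac{2a_1N}{\theta_N}+O\Bigl(\frac{N}{\theta_N^2}\Bigr).
\end{equation}
\item For every $\eps>0$, with probability tending to one along $N=N_j$,
\begin{equation}\label{height}
 \hgt(T_N)\le 1+(1+\eps)\frac{\log N}{\log\theta_N}.
\end{equation}
\item For $x>0$ let
\begin{equation}
 \gamma(x)=\limsup_{j\to\infty}\ \max_N\ \frac{\E(N-\Delta_N)}{N_j},
\end{equation}
the maximum being over all $N=N_j+m$ with $0\le m\le xN_j$ and $Z_{m+1}>0$. Then
$\gamma(x)\le Cx$ for an absolute constant $C$, and
\begin{equation}\label{gamma}
 \limsup_{x\to0}\gamma(x)/x\le1 .
\end{equation}
\end{enumerate}
Consequently, the sizes with $\E\Delta_N\ge(1-\eps)N$ have positive upper density
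for every $\eps>0$, and this density is at least $(1-o(1))\eps$ as $\eps\to0$.
\end{theorem}

The constants in \eqref{rate} and \eqref{gamma} cannot be lowered, and the
restriction on the sizes cannot be dropped.

\begin{theorem}\label{Tsharp}
Both of the following sequences satisfy \eqref{ratio}.
\begin{enumerate}
\item If $a_k=\prod_{i=1}^k\log(i+2)$, then
$\liminf_{N\to\infty}\theta_N\E M_N/N=2a_1$.
\item If $a_k=j^{\,k+j!}$ for $j!\le k<(j+1)!$ and $j\ge1$, then
\begin{equation}\label{sparse}
 \E\Delta_N\le j!+o(N),\qquad j!<N\le(j+1)!.
\end{equation}
Hence $\gamma(x)\ge\min(x,1)$ for every choice of $(N_j)$, and the sizes with
$\E\Delta_N\ge(1-\eps)N$ have upper density at most $\eps$.
\end{enumerate}
\end{theorem}

We turn to condensation along all sizes. Define
\begin{equation}
 b_n=[z^n]\Phi(z)^n,\qquad
 \beta_n=\sum_{k=1}^{n-1}\frac{b_kb_{n-k}}{b_n},\qquad
 \chi_n=\sum_{k=1}^{n-1}\frac{k(n-k)}{n}\,\frac{a_ka_{n-k}}{a_n},
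\end{equation}
whenever the denominators are nonzero. If $a_{k+1}/a_k$ is nondecreasing and
tends to infinity, then \cite[Theorem 2.1]{Kim} shows that complete condensation
is equivalent to $\chi_n\to0$. (The sum used there is within a factor $2$ of
$\chi_n$.) Without monotonicity we have the following.

\begin{theorem}\label{Tcrit}
\leavevmode
\begin{enumerate}
\item For arbitrary weights, complete condensation holds if and only if
$\beta_{N-1}\to0$ along the admissible sizes. In that case
$cN\beta_{N-1}\le\E M_N\le N\beta_{N-1}$ for some $c>0$ and all large $N$.
\item Suppose that $\rho=0$ and all weights are positive. If $\chi_n\to0$, then
complete condensation holds. If complete condensation holds, then
$\min_{(1-\eps)n\le k\le n}\chi_k\to0$ for every $\eps\in(0,1)$.
\end{enumerate}
\end{theorem}

The condition in (i) involves powers of $\Phi$ and is less explicit than Kim's.
The next theorem shows that some such complication is unavoidable.

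\begin{theorem}\label{Ttail}
There are positive numbers $w_2,w_3,\dots$ satisfying \eqref{ratio} for which
complete condensation holds if and only if $w_1<1$.
\end{theorem}

Thus, even under \eqref{ratio}, a necessary and sufficient condition must be
sensitive to a change in finitely many weights. In particular $\chi_n\to0$ is
not necessary, since changing $w_1$ only multiplies $\chi_n$ by a constant.

\begin{remark}
A bound on $\E M_N$ gives a rate in the local theorem. Let $R\le(N-1)/2$. By
Markov's inequality and the exchangeability of the branches at $s$, the
probability that $s$ has fewer than $R$ children, or that one of its first $R$
children is not a leaf, is at most $(2R+2)\E M_N/(N-1)$.
\end{remark}

\begin{remark}
If $\theta_N\ge cN^\alpha$ with $\alpha>0$, then along $N_j$ we get
$\E M_N=O(N^{1-\alpha})$, and $\hgt(T_N)\le\lfloor1/\alpha\rfloor+1$ with
probability tending to one. These match the bounds that follow from
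\cite[Theorem 2.5]{JJS} for the special weights $a_k=k!^\alpha$, $0<\alpha<1$.
We do not know whether the factor $1-o(1)$ in the density bound of Theorem
\ref{Tmain} can be removed.
\end{remark}

\begin{remark}
The bare existence of a condensing subsequence is an analogue of Bell's theorem
\cite{Bell} that structures with a divergent generating function are connected
with probability tending to one along a subsequence. We select the sizes $N_j$
by a variant of the method of P\'olya peaks \cite{Polya}. Theorem
\ref{Tcrit}(i) adapts Wright's convolution condition \cite{Wright}, using the
link between condensation and the depth of a random vertex noted by Stufler
\cite[Proposition 5.5]{Stufler}. The identity \eqref{merge} is an exact form of
the merging bound in \cite[Proposition 2.2]{Kim}, and the first half of Theorem
\ref{Tcrit}(ii) is essentially Kim's argument.
\end{remark}

\section{Proofs of theorems}\label{Spf}

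From now on we delete $r$ and regard $s$ as the root. Then $T_N$ has $N$
vertices and $n=N-1$ edges, and a vertex of outdegree $k$ has weight $a_k$, with
$a_0=1$. Let $D=\sigma(s)-1$ and let $X_k$ be the number of vertices of outdegree
$k$. Note that $M_N=n-D$ and $X_0\ge D$. The \emph{subtree at $v$} consists of
$v$ and its descendants.

We use the cycle lemma \cite[Section 15]{Janson}: if $p$ nonnegative integers
have sum $p-k$ with $k\ge1$, then exactly $k$ of their $p$ cyclic shifts are the
depth-first outdegree sequence of an ordered forest of $k$ trees. In particular,
$(X_k)$ has the same law as the counts in a sequence $(d_1,\dots,d_N)$ with sum
$n$, chosen with probability proportional to $\prod_v a_{d_v}$.

\begin{lemma}\label{Ldeg}
The inequalities \eqref{compare} hold. If all weights are positive and $N\ge2$,
then
\begin{equation}\label{merge}
 \E M_N=\E\bigl(X_0\,\chi_D\bigr).
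\end{equation}
\end{lemma}

\begin{proof}
By the cycle lemma there are $n!/\prod_iX_i!$ trees with given counts $(X_i)$.
Applied to the forest left after removing the root, it shows that a proportion
$kX_k/n$ of them have $D=k$. Hence
\begin{equation}
 \E\bigl(M_N\mid(X_i)\bigr)=n-\frac1n\sum_vd_v^2=\frac1n\sum_{u\ne v}d_ud_v .
\end{equation}
This is at most $n-(\Delta_N-1)^2/n\le2(N-\Delta_N)$, and trivially
$N-\Delta_N\le M_N$. This proves \eqref{compare}.

Given $u\neq v$ with $d_u,d_v\ge1$, replace $(d_u,d_v)$ by $(d_u+d_v,0)$. To
reverse this operation one chooses a zero entry $v$, an entry $u$ of some size
$k$, and the old value $i\in\{1,\dots,k-1\}$ of $d_v$. The reversal multiplies
the weight by $a_ia_{k-i}/a_k$. Therefore
\[
 \E\sum_{u\ne v}d_ud_v=\E\Bigl(X_0\sum_{k\ge1}kX_k\chi_k\Bigr)
 =n\,\E(X_0\chi_D).\qedhere
\]
\end{proof}

Let $\zeta_k$ be the total weight of the trees with $k$ edges. A \emph{marked
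tree} is a tree with one distinguished leaf; a single vertex counts as a leaf.

\begin{lemma}\label{Lmark}
The total weight of the marked trees with $k$ edges is $b_k$. We have
$a_k\le\zeta_k\le b_k\le\max(k,1)\zeta_k$ and $b_{k+l}\ge b_kb_l$. Moreover, for
admissible $N=n+1\ge2$,
\begin{align}
 \E M_N&\le n\beta_n,\label{Mbeta}\\
 \P(\hgt(T_N)\ge h)&\le\frac n{b_n}
   \sum_{\substack{k_1+\dots+k_h=n\\ k_i\ge1}}b_{k_1}\cdots b_{k_h},\label{hb}\\
 \E\#\{v:\text{the subtree at $v$ has $k$ edges}\}
   &\le n\,\frac{b_kb_{n-k}}{b_n}.\label{fringe}
\end{align}
\end{lemma}

\begin{proof}
Rotate the outdegree sequence of a marked tree so that the marked leaf comes
last, and delete that entry. By the cycle lemma this is a weight-preserving
bijection onto the sequences of $k$ nonnegative integers with sum $k$. This
identifies $b_k$. The comparisons with $\zeta_k$ follow by considering the star
and by counting leaves.

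Graft a marked tree with $l$ edges onto the marked leaf of one with $k$ edges.
The weights multiply. For fixed $k$ and $l$ the operation is injective, because
the subtrees at the ancestors of a leaf have distinct sizes. Thus
$b_{k+l}\ge b_kb_l$.

A marked tree whose mark has depth $h\ge1$ arises from exactly $h-1$ graftings
with $k,l\ge1$. So $b_n\beta_n/\zeta_n$ is the expected sum of $(\text{depth}-1)$
over the leaves of $T_N$. This sum is at least $M_N$, since every vertex of
depth at least two lies on the path to some leaf. This gives \eqref{Mbeta}.

For \eqref{hb}, mark a leaf of depth at least $h$ and cut at its ancestors of
depths $1,\dots,h-1$. Finally, cutting at $v$ shows that the left side of
\eqref{fringe} equals $\zeta_kb_{n-k}/\zeta_n$.
\end{proof}

In the next two lemmas and in the proof of Theorem \ref{Tmain} we assume
$\rho=0$. The set $\cA=\{k\ge0:b_k>0\}=\{k:Z_{k+1}>0\}$ is closed under addition.
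It is therefore finitely generated, and there is a $k_0$ such that $\cA$ contains
every multiple of $d=\gcd\cA$ that is at least $k_0$. Replacing $a_k$ by
$\lambda^ka_k$ multiplies $b_k$ by $\lambda^k$ and changes neither $T_N$ nor the
assertions of Theorem \ref{Tmain}. By supermultiplicativity we may thus assume
that
\begin{equation}\label{norm}
 b_k\ge e^k,\qquad k\in\cA .
\end{equation}
Put $H(0)=0$ and, for $k\ge1$,
\begin{equation}
 H(k)=\max\Bigl\{1,\ \max_{1\le i\le k}\frac{\log b_i}{i}\Bigr\},\qquad
 S(k)=\sum_{i=1}^k\sqrt{i/k}\,\bigl(H(i)-H(i-1)\bigr).
\end{equation}
Then $H$ is nondecreasing and unbounded, and $\theta_{k+1}\le e^{H(k)}$. The
quantity $S(k)$ measures the increase of $H$ on the scale of $k$. From its
definition, for $1\le k\le l$,
\begin{gather}
 H(k)\le\sqrt k\,S(k),\label{HS}\\
 \sqrt{k/l}\,\bigl(H(l)-H(k)\bigr)\le S(l)\le\sqrt{k/l}\,S(k)+H(l)-H(k).
 \label{SS}
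\end{gather}

The first lemma bounds the cost of adding exactly $m$ edges to a tree.

\begin{lemma}\label{Lfill}
If $m\in\cA$ and $\max(m,1)\le k\le n$, then
\begin{equation}
 mH(n)-\log b_m\le m\bigl(H(n)-H(k)\bigr)+\sqrt{mk}\,S(k)+k_0H(n).
\end{equation}
\end{lemma}

\begin{proof}
We first show by induction on $m\in\cA$ that
\begin{equation}\label{greedy}
 \log b_m\ge\sum_{u=1}^{m-k_0}H(u).
\end{equation}
Let $l=m-k_0$. If $l\le0$ or $H(l)=1$, this follows from \eqref{norm}. Otherwise
$\log b_i=iH(l)$ for some $1\le i\le l$. Then $m-i\in\cA$, and
\[
 \log b_m\ge\log b_i+\log b_{m-i}\ge iH(l)+\sum_{u=1}^{l-i}H(u)
 \ge\sum_{u=1}^{l}H(u).
\]
By \eqref{greedy}, $mH(n)-\log b_m\le k_0H(n)+\sum_{u=1}^m(H(n)-H(u))$. It
remains to note that
\[
 \sum_{u=1}^m\bigl(H(k)-H(u)\bigr)
 =\sum_{i=1}^k\min(i-1,m)\bigl(H(i)-H(i-1)\bigr)\le\sqrt{mk}\,S(k).\qedhere
\]
\end{proof}

The second lemma selects the sizes.

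\begin{lemma}\label{Lpeak}
There are $n_1<n_2<\cdots$ such that the following holds, with $n=n_j$,
$t=e^{-H(n)}$ and $\varphi(k)=H(n)-H(k)$.
\begin{enumerate}
\item $b_nt^n=1$, and $b_kt^k\le e^{-k\varphi(k)}\le1$ for $0\le k\le n$.
\item For $1\le k\le2n/3$ we have $S(k)\le11\varphi(k)$ and
$H(n)\le12\sqrt k\,\varphi(k)$. In particular
$e^{-k\varphi(k)}\le t^{\sqrt k/12}$.
\item The function
$\psi(y)=\limsup_{j\to\infty}S(\lceil yn\rceil)/\varphi(\lceil yn\rceil)$,
$0<y\le\frac12$, tends to $0$ as $y\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $j\ge1$ the sequence $H(k)+jS(k)$ is unbounded. Choose
$n=n_j>\max(n_{j-1},1)$ at which it exceeds all its earlier values. If
$H(n)=H(n-1)$, then $S(n)<S(n-1)$, contrary to this choice. Hence
$H(n)=n^{-1}\log b_n$, which gives (i). The choice of $n$ also gives
\begin{equation}\label{record}
 S(k)\le S(n)+\varphi(k)/j,\qquad 1\le k\le n .
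\end{equation}
Combined with \eqref{SS}, this yields $(1-\sqrt{k/n})S(k)\le2\varphi(k)$. For
$k\le2n/3$ it follows that $S(k)\le11\varphi(k)$. By \eqref{HS},
$H(n)=\varphi(k)+H(k)\le12\sqrt k\,\varphi(k)$. This proves (ii).

The functions $f_j(y)=\varphi(\lceil yn\rceil)/S(n)$ are nonincreasing on
$(0,\frac12]$. By \eqref{SS} and (ii), $\frac1{12}\le f_j(y)\le y^{-1/2}$ for
large $j$. By Helly's selection theorem we may pass to a subsequence along which
$f_j\to f$ pointwise. If $f(0+)=\infty$, then \eqref{record} gives
$\psi(y)\le1/f(y)\to0$.

Suppose instead that $f(0+)<\infty$. Let $0<y'<y$, $k'=\lceil y'n\rceil$ and
$k=\lceil yn\rceil$. By \eqref{SS} and (ii),
\[
 S(k)\le11\sqrt{k'/k}\,\varphi(k')+\varphi(k')-\varphi(k).
\]
Divide by $\varphi(k)$, and let first $j\to\infty$ and then $y'\to0$. We obtain
$\psi(y)\le f(0+)/f(y)-1$, which tends to $0$ with $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}]
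Take $N_j=n_j+1$ and keep the notation of Lemma \ref{Lpeak}. Note that
$t\le1/\theta_{N_j}\to0$.

(i) Let $q=\sum_{1\le k\le n/2}b_kt^k$. We have $b_1=a_1$, and the terms with
$2\le k<576$ are $O(t^2)$. By Lemma \ref{Lpeak}(i) and (ii), the remaining terms
sum to at most $\sum_{k\ge576}t^{\sqrt k/12}=O(t^2)$. Thus
\begin{equation}\label{q}
 q=a_1t+O(t^2).
\end{equation}
By Lemma \ref{Lpeak}(i), $b_{n-k}/b_n\le t^k$, so $\beta_n\le2q$. Now
\eqref{rate} follows from \eqref{Mbeta}.

(ii) In \eqref{hb}, multiply each $b_{k_i}$ by $t^{k_i}$, and $b_n$ by $t^n$. The
factor belonging to a largest $k_i$ is at most $1$, and all other $k_i$ are at
most $n/2$. Hence, for $N=N_j$ and some constant $C_1$,
\[
 \P(\hgt(T_N)\ge h)\le nhq^{h-1}\le N(C_1/\theta_N)^{h-1}.
\]
This tends to $0$ when $h-1>(1+\eps)\log N/\log\theta_N$, because
$\theta_N\to\infty$.

(iii) We prove that
\begin{equation}\label{goal}
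 \gamma(x)\le x\bigl(1+25\,\psi(625x)\bigr),\qquad 0<x\le1/2500.
\end{equation}
Since $\psi\le11$, $\psi(0+)=0$ and trivially $\gamma(x)\le1+x$, this gives (iii)
with $C=2501$.

Fix such an $x$, and put $G=xN_j$ and $\ell=\lceil625xn\rceil$. Let $m\in\cA$
with $m\le G$, and write $n'=n+m$ and $N=n'+1$. All estimates below hold for
large $j$, uniformly in $m$. Let
\[
 \Lambda=\max\{iH(n)-\log b_i:\ i\in\cA,\ i\le G\}.
\]
Lemmas \ref{Lfill} and \ref{Lpeak}(ii) show that, for $\ell\le k\le2n/3$,
\begin{equation}\label{Lambda}
 \Lambda\le G\varphi(k)+\sqrt{Gk}\,S(k)+12k_0\sqrt k\,\varphi(k)
 \le\tfrac12k\varphi(k).
\end{equation}
The last step uses $G/\ell\to\frac1{625}$ and
$\frac1{625}+\frac{11}{25}<\frac12$. Furthermore,
\begin{equation}\label{quot}
 b_{n'-k}/b_{n'}\le e^\Lambda t^k,\qquad k\in\cA,\ k\le n'.
\end{equation}
Indeed, for $k\ge m$ we have $b_{n'-k}t^{n'-k}\le1$ and
$b_{n'}t^{n'}\ge b_nt^n\,b_mt^m\ge e^{-\Lambda}$. For $k<m$ we have
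$b_{n'-k}/b_{n'}\le1/b_k\le e^\Lambda t^k$.

We first exclude subtrees of intermediate size. Let $\cE$ be the event that no
subtree at a vertex of $T_N$ has its number of edges in $[\ell,n'-\ell]$. If
$\ell\le k\le n'/2$, then $k\le2n/3$, so \eqref{Lambda}, \eqref{quot} and Lemma
\ref{Lpeak} give
\[
 b_kb_{n'-k}/b_{n'}\le e^{\Lambda-k\varphi(k)}\le e^{-k\varphi(k)/2}
 \le e^{-\sqrt\ell/24}.
\]
The left side is symmetric under $k\mapsto n'-k$. Hence \eqref{fringe} yields
\begin{equation}\label{Ec}
 \P(\cE^c)\le N^2e^{-\sqrt\ell/24}\to0 .
\end{equation}

The vertices whose subtrees have more than $n'-\ell$ edges form a path starting
at $s$. Let $v$ be the last of them, and let $U$ be $n'$ minus the outdegree of
$v$. Then $N-\Delta_N\le U$. We have $U=i_0+\sum_ui(u)$, where $i_0<\ell$ is the
number of edges outside the subtree at $v$, the sum is over the children $u$ of
$v$, and $i(u)$ is the number of edges in the subtree at $u$. On $\cE$, every
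$i(u)$ is less than $\ell$.

We now bound an exponential moment of $U$. Fix $\xi\in(0,1)$, and put
$\eta=(1-\xi)\varphi(\ell)$ and $F(i)=e^{\eta i}-1$. Expand
\[
 e^{\eta U}=e^{\eta i_0}\prod_u\bigl(1+F(i(u))\bigr)
\]
as a sum over sets of children of $v$. Given a set of $p$ children, cut the tree
at $v$ and at these children. This produces a marked tree with $i_0$ edges, $p$
trees with $i_1,\dots,i_p$ edges, and a tree with $n'-k$ edges in which $p$
children of the root are distinguished, where $k=i_0+\dots+i_p$. The pieces
determine the original tree and the set, and their weights multiply. Since
$F(0)=0$,
\[
 \E\bigl(e^{\eta U};\cE\bigr)\le\sum_{p\ge0}\frac{N^p}{p!}
 \sum_{\substack{0\le i_0<\ell\\1\le i_1,\dots,i_p<\ell}}
 b_{i_0}e^{\eta i_0}\Bigl(\prod_{h=1}^p\zeta_{i_h}F(i_h)\Bigr)
 \frac{\zeta_{n'-k}}{\zeta_{n'}} .
\]
In every nonzero term $k\in\cA$ and $k\le n'$, so
$\zeta_{n'-k}/\zeta_{n'}\le Ne^\Lambda t^k$ by \eqref{quot}. Using
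$\zeta_i\le b_i$ and $F(i)\le\eta ie^{\eta i}$, we get
\begin{equation}\label{expmom}
 \E\bigl(e^{\eta U};\cE\bigr)\le Ne^\Lambda(1+\mu)e^{N\eta\mu},\qquad
 \mu=\sum_{1\le i<\ell}ib_it^ie^{\eta i}.
\end{equation}
For $i<\ell$ we have $\eta\le(1-\xi)\varphi(i)$. Lemma \ref{Lpeak} therefore
gives
\[
 \mu\le\sum_{1\le i<\ell}ie^{-\xi i\varphi(i)}
 \le\sum_{i\ge1}i\,t^{\xi\sqrt i/12}\to0,
\]
and also $1/\eta=O(\sqrt n)$. By Jensen's inequality, \eqref{Ec} and
\eqref{expmom},
\[
 \E(N-\Delta_N)\le\E(U\mid\cE)+N\,\P(\cE^c)
 \le\frac{\Lambda+\log(4N)}{\eta}+o(n)=\frac\Lambda\eta+o(n).
\]
The first inequality in \eqref{Lambda}, with $k=\ell$, shows that
\[
 \limsup_{j\to\infty}\frac{\Lambda}{\eta N_j}
 \le\frac{x\bigl(1+25\psi(625x)\bigr)}{1-\xi}.
\]
Letting $\xi\to0$ proves \eqref{goal}.

Finally, suppose that $\gamma(x)<\eps$. For large $j$, all but a bounded number
of the admissible sizes in $[N_j,(1+x)N_j]$ then satisfy
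$\E\Delta_N\ge(1-\eps)N$. Such sizes thus have upper density at least $x/(1+x)$,
and the last assertion follows from (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tsharp}]
Condition \eqref{ratio} is immediate in both cases.

(i) Here $\theta_N\sim\log N$. The first and last terms of $\chi_k$ give
\[
 \chi_k\ge\frac{2a_1(k-1)}{k\log(k+2)},\qquad k\ge3 .
\]
Along any sequence on which $\theta_N\E M_N/N$ is bounded, $D/N\to1$ in
probability. Since $X_0\ge D$, \eqref{merge} then gives
$\E M_N\ge(2a_1-o(1))N/\log N$. The opposite bound on the lower limit is
\eqref{rate}.

(ii) Let $j\ge3$ and $j!\le n<(j+1)!$, and put $Q=(j-1)^2$ and
$p=\lfloor n/j!\rfloor$. We have $a_k\le Q^k$ for $k<j!$, with equality for
$k=(j-1)!$. Consider a tree with $p$ vertices of outdegree $j!$, as many as
possible of outdegree $(j-1)!$, and no other outdegree above $1$. Its weight is
at least $WQ^{-(j-1)!}$, where $W=j^{2pj!}Q^{n-pj!}$.

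In an arbitrary tree with $n$ edges, at most $p$ outdegrees are at least $j!$.
If these exceed $j!$ by $u$ in total, then the weight is at most $W(j/Q)^u$,
because $j^2\ge Q$. There are at most $4^n$ trees, and $(j-1)!\le n/j$. Hence,
for each $\xi>0$,
\[
 \P(\Delta_N-1\ge j!+\xi n)\le\bigl(4\,Q^{1/j}(j/Q)^\xi\bigr)^n\to0 .
\]
This proves \eqref{sparse}.

It follows that $\E\Delta_N\ge(1-\eps)N$ forces $N\le(1+o(1))j!/(1-\eps)$ in the
$j$th block, which gives the density bound. If $i!<N_j\le(i+1)!$, apply
\eqref{sparse} at $N=\min\{N_j+\lfloor xN_j\rfloor,(i+1)!\}$ to get
$\gamma(x)\ge\min(x,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tcrit}]
(i) Sufficiency and the upper bound follow from \eqref{Mbeta}. Conversely,
assume complete condensation. Let $b_n'$ be the total weight of the marked trees
with $n$ edges whose mark is a child of the root. At most $M_N$ leaves have depth
two or more, and $X_0\ge n-M_N$. Therefore
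\begin{equation}\label{depth}
 \frac{b_n-b_n'}{b_n}\le\frac{\E M_N}{n-\E M_N}\to0 .
\end{equation}
Choose $K$ such that $b_k\le2b_k'$ for all $k>K$. Cutting at the ancestor of the
mark at depth one gives $b_n-b_n'=\sum_{k=1}^{n-1}b_k'b_{n-k}$. Grafting gives
$b_kb_{n-k}\le b_n-b_n'$ for each $1\le k<n$. Treating $k\le K$ and $k>K$
separately, we obtain
\[
 b_n\beta_n\le(K+2)(b_n-b_n').
\]
With \eqref{depth}, this proves $\beta_n\to0$ and the lower bound on $\E M_N$.

(ii) If $\chi_k\to0$, then $\E\chi_D\to0$, because $D\to\infty$ in probability by
\cite[Theorem 7.1]{Janson}. So $\E M_N=o(N)$ by \eqref{merge}. Conversely,
\eqref{merge} and $X_0\ge D$ give
\[
 \E M_N\ge(1-\eps)n\,\P\bigl(D\ge(1-\eps)n\bigr)
 \min_{(1-\eps)n\le k\le n}\chi_k .
\]
Under complete condensation the left side is $o(n)$ and the probability tends to
one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Ttail}]
Write $c_k=w_{k+1}$ and $\lambda=1/w_1$, so that $a_k=\lambda c_k$ for $k\ge1$.
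Start with $c_1=c_2=1$. We define the other $c_k$ in stages $j=1,2,\dots$. At the
start of stage $j$, the numbers $c_1,\dots,c_p$ are known, for some $p=p_j>j$.
All requirements in this stage are imposed for every $\lambda\in[1/j,j]$.

The expression
\[
 P(m)=\sum_{i=0}^pp^{\,p-i}\,[z^i]\Phi(z)^{2m}
\]
involves only $\lambda$ and the known weights. It is a polynomial in $m$ with
leading term $(2m\lambda)^p/p!$. Fix $m>jp$ so large that $P(m)$ is within a
factor $2$ of this term, and put $B=(2m)^p/(m\,p!)$.

For $p<k<m$, choose successively $c_k\ge pc_{k-1}$ so large that $T_{k+1}$ is a
star centred at $s$ with probability at least $1-1/j$. Then set
\begin{equation}
 c_k=\begin{cases}
 BQ^{k-p},&m\le k\le2m-p,\\
 BQ^{2m-2p}\,p^{\,k-2m+p},&2m-p<k\le2m,
 \end{cases}
\end{equation}
with $Q$ still to be chosen. For $m\le n\le2m$, the weight of a tree with $n$
edges is a monomial in $Q$. Call the tree \emph{dominant} if this monomial has
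the largest degree possible for that $n$. Choose $Q$ so large that, for each of
these $n$, the dominant trees have total probability at least $1-1/j$, and that
$c_k\ge pc_{k-1}$ throughout the stage. Put $p_{j+1}=2m$. The resulting sequence
satisfies \eqref{ratio}.

If $m\le n<2m$, at most one vertex has outdegree $m$ or more, and in a dominant
tree this outdegree is at least $n-p$. If $n=2m$, the dominant trees are of two
kinds: those with an outdegree at least $2m-p$, and those with two outdegrees
equal to $m$. By the cycle lemma their total weights are, respectively,
\[
 \lambda BQ^{2m-2p}P(m)\qquad\text{and}\qquad m\lambda^2B^2Q^{2m-2p}.
\]
The ratio of the first to the second lies between $\frac12\lambda^{p-1}$ and
$2\lambda^{p-1}$.

Now fix $\lambda$ and let $j\to\infty$. If $\lambda>1$, the second kind has
vanishing probability. So for every size in stage $j$ we have
$N-\Delta_N\le N/j$ with probability tending to one, and complete condensation
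follows from \eqref{compare}. If $\lambda\le1$, then at $N=2m+1$ we have
$\Delta_N=m+1$ with probability at least $\frac13-o(1)$, and complete
condensation fails.
\end{proof}

\end{document}
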